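\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\WD}{\mathrm{WD}}
\newcommand{\temp}{\mathrm{temp}}
\newcommand{\bdd}{\mathrm{bdd}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\tS}{\tilde{\mathscr{S}}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
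\newtheorem{remark}[proposition]{Remark}

\title{A short proof of the $R$-group theorem\\ for the inner forms of $\SL(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Chao and Li proved Arthur's conjectural description of the Knapp-Stein $R$-groups, and of their $2$-cocycles, for the inner forms of $\SL(N)$ over a $p$-adic field. We give a short proof of their full theorem by working with one idempotent in a graded intertwining algebra. The proof uses no distribution characters, no Plancherel measures, no compatibility between normalizing factors, and no commuting algebra theorem. It also exhibits the extended $R$-group as a quotient of a centralizer.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $F$ be a non-archimedean local field of characteristic zero. Every irreducible tempered representation of a connected reductive $F$-group is a summand of a representation induced from a square-integrable representation $\tau$ of a Levi subgroup. By the work of Harish-Chandra and Silberger \cite{Si78}, the summands are governed by a finite group $R_\tau$, the \textit{Knapp-Stein $R$-group}, together with a class $\mathbf{c}_\tau \in H^2(R_\tau,\C^\times)$. Both are defined by intertwining operators; see \cite[\S 2]{Ar93}. Arthur \cite[\S 7]{Ar89b} attached to the L-parameter $\phi$ a \textit{dual $R$-group} $R_\phi$, with a subgroup $R_{\phi,\tau}$, and conjectured that $R_\tau \simeq R_{\phi,\tau}$.

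Let $G$ be an inner form of $\GL(N)$ and let $G^\sharp$ be its derived group. In the split case, the $R$-groups of $G^\sharp$ were determined by restriction from $G$ in \cite{GK82,Ta92,Go94}. For general $G^\sharp$, Hiraga and Saito \cite{HS12} parametrized the tempered L-packets. Arthur's conjecture was then proved by Chao and Li \cite{CL14} and, without the cocycles, by Choiy and Goldberg \cite{CG15}, who transfer Plancherel measures between inner forms. We know of no complete proof other than that of \cite{CL14}. For instance, \cite[\S 2.1]{ABPS17} quotes the result, and the related discussion in \cite[Appendix A]{HSX26} relies on Whittaker data.

To describe the theorem, let $P=MU$ be a parabolic subgroup of $G$ and $\sigma$ an irreducible tempered representation of $M(F)$. Put $\pi := I^G_P(\sigma)$, and let $\sigma^\sharp$ be an irreducible constituent of the restriction of $\sigma$ to $M \cap G^\sharp$. The self-twists of $\pi$ and of $\sigma$ form finite groups $X^G(\pi) \supset X^M(\sigma)$, and the first carries an alternating pairing. Let $Z^M(\sigma)$ be the radical of its restriction to the second. The main theorem of Chao and Li \cite[Theorem 6.2.4]{CL14}, which is Theorem \ref{prop:main} below, says that
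\begin{enumerate}
  \item parabolic induction to $G^\sharp$ corresponds to induction between component groups;
  \item the representation induced from $\sigma^\sharp$ is irreducible exactly when $Z^M(\sigma)^\perp = X^M(\sigma)$;
  \item for square-integrable $\sigma$, one has
  $$ R_{\phi^\sharp} \simeq X^G(\pi)/X^M(\sigma), \qquad R_{\phi^\sharp,\sigma^\sharp} = R_{\sigma^\sharp} \simeq Z^M(\sigma)^\perp/X^M(\sigma); $$
  \item in that case, $\mathbf{c}_{\sigma^\sharp}$ is inverse to the obstruction to extending the representation that parametrizes $\sigma^\sharp$.
\end{enumerate}

Our proof takes place in the algebra $A = \End_{G^\sharp}(\pi)$, which is graded by $X^G(\pi)$, and in its analogue $B \subset A$ for $\sigma$. A single idempotent $e \in B$ cuts out both $\sigma^\sharp$ and the representation induced from it. The main observation is that \textit{the Knapp-Stein operators are the elements $se$, where $s \in A$ is homogeneous and commutes with $B$}. This shortens the proof in \cite{CL14} as follows.
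\begin{itemize}
  \item The first assertion is proved in \cite[\S 4.1]{CL14} by Fourier inversion and parabolic descent of twisted characters. Here it is the identity $Ae = A \otimes_B Be$.
  \item The scalar Knapp-Stein operators are found in \cite{CL14} and \cite{CG15} from the zeros of $\mu$-functions, through the theorems of Harish-Chandra and Silberger. Here $se$ is scalar if and only if $s \in B$, by the grading.
  \item In \cite[\S 3.3]{CL14}, matching normalizing factors for $G$ and $G^\sharp$ are constructed by way of the classification of representations. Here the two families are arbitrary and unrelated.
  \item The cocycle is computed in \cite[\S 4.3]{CL14} by following tensor factorizations of operators through three diagrams. Our operators commute with $B$, and the computation reduces to multiplying two coset representatives.
  \item The packets of Levi subgroups are parametrized in \cite[\S 5.4]{CL14} by a separate construction. We restrict the parametrization for $G^\sharp$, which makes the two compatible from the start.
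\end{itemize}

Much of the framework is not new. The description of $A$ as a twisted group algebra is in \cite[Chapter 2]{HS12}. The homomorphism $\Gamma$ of \S\ref{sec:rel-R} is Goldberg's \cite{Go94,Go06}. From \cite[\S 4]{CL14} we take the embedding of $B$ in $A$, the operator \eqref{eqn:s}, its use to compute the action of the Weyl group on a packet, and the comparison of cocycles by commutators. The algebra in \S\S\ref{sec:ind}--\ref{sec:cocycle} is a special case of Clifford theory for graded algebras, cf.\ \cite{Da70} and \cite[\S 1]{AMS18}. All these steps are proved below, and no result of \cite{CL14} or \cite{CG15} is used.

The results we do quote are those needed to state the theorem, and \cite{CL14} quotes them as well. They are the irreducibility of tempered induction for $G$, the existence of normalized intertwining operators, the preservation of square-integrability under restriction, the local Langlands correspondence for $G$, the lifting of parameters, and the parametrization of Hiraga and Saito. The last one plays no role in the second and third assertions. Since we work modulo scalars, the recent local intertwining relation for $G$ \cite{AKMS26} is not needed.

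\paragraph{Organization of this article}
Definitions are collected in \S\ref{sec:prelim}. The core of the proof is \S\ref{sec:res}, which involves no L-parameters. In \S\ref{sec:packets} we recall the L-packets and compare the component groups for $G^\sharp$ and its Levi subgroups. In \S\ref{sec:dual} we compute the dual $R$-groups and deduce the theorem.

\section{Preliminaries}\label{sec:prelim}
\subsection{Conventions}
Our notation is mostly that of \cite{CL14}.

\paragraph{Groups}
Let $D$ be a central division algebra of dimension $d^2$ over $F$, and let $N=nd$. We put $G := \GL_D(n)$, and $G^\sharp := \SL_D(n)$ is the kernel of the reduced norm $\Nrd$. Fix a parabolic subgroup $P=MU$ of $G$ with block diagonal Levi factor
$$ M = \prod_{i=1}^k \GL_D(n_i), \qquad N_i := n_i d . $$
The case $M=G$ is allowed. A superscript $\sharp$ on a subgroup of $G$ denotes intersection with $G^\sharp$. Since $\Nrd(D^\times) = F^\times$, we have
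$$ G(F) = M(F)G^\sharp(F), \qquad M(F)/Z_G(F)M^\sharp(F) \simeq F^\times/F^{\times N}, $$
where $Z_G$ is the center. The last group is finite and abelian. The Weyl group $W(M)=W(M^\sharp)$ consists of the permutations of $\{1,\ldots,k\}$ that preserve the sizes $n_i$. We always take a representative $\tilde{w}$ of $w \in W(M)$ in $G^\sharp(F)$.

\paragraph{Representations}
We write $\Pi(M) \supset \Pi_\temp(M) \supset \Pi_{2,\temp}(M)$ for the classes of irreducible smooth, tempered, and unitary square-integrable (modulo the center) representations of $M(F)$. The letters $\eta,\omega,\xi$ denote continuous characters of $F^\times$. They are viewed as characters of $G(F)$ and $M(F)$ through $\Nrd$, and of $\WD_F := W_F \times \mathrm{SU}(2)$ through class field theory. The representations $\eta\sigma := \eta \otimes \sigma$ and $\tilde{w}\sigma := \sigma \circ \Ad(\tilde{w})^{-1}$ act on the space of $\sigma$.

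Normalized induction $I^G_P$ is realized on vector-valued functions, with the group acting by right translation. We abbreviate $I^\sharp := I^{G^\sharp}_{P^\sharp}$. On morphisms, $I^\sharp(f)$ is the map $\varphi \mapsto f \circ \varphi$.

\begin{theorem}\label{prop:known}
  Let $\sigma \in \Pi_\temp(M)$.
  \begin{enumerate}
    \item The representation $I^G_P(\sigma)$ is irreducible \textup{\cite[B.2.d]{DKV84}}.
    \item If $\sigma \in \Pi_{2,\temp}(M)$, the irreducible constituents of $\sigma|_{M^\sharp}$ lie in $\Pi_{2,\temp}(M^\sharp)$ \textup{\cite[Proposition 2.7]{Ta92}}.
  \end{enumerate}
\end{theorem}

\subsection{Projective representations}
Let $r \mapsto T_r$ be a projective representation of a finite group $R$. Its \textit{class} in $H^2(R,\C^\times)$ is that of the cocycle $c$ given by $T_{rr'} = c(r,r') T_r T_{r'}$.

\begin{lemma}\label{prop:comm}
  Suppose that $R$ is abelian. The class of $T$ is trivial if and only if the $T_r$ commute. Moreover, $r \mapsto T_r$ and $r \mapsto T_{r^{-1}}$ have the same class.
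\end{lemma}
\begin{proof}
  The commutator of $T_r$ and $T_{r'}$ is $c(r',r)/c(r,r')$. This function depends only on the class of $c$. It also determines the class, because a symmetric cocycle defines an abelian extension by the divisible group $\C^\times$, and such an extension splits. Being bimultiplicative, the commutator is unchanged when both arguments are inverted.
\end{proof}

\begin{definition}\label{def:obstruction}
  Let $H_0$ be a normal subgroup of finite index in $H$, and let $\rho$ be a finite-dimensional irreducible representation of $H_0$ whose class is fixed by $H$. Extend $\rho$ to a map $\tilde{\rho}$ from $H$ to invertible operators, with $\tilde{\rho}(bxb') = \rho(b)\tilde{\rho}(x)\rho(b')$ for $b,b' \in H_0$ and $x \in H$. Then $\tilde{\rho}(xy) = c_\rho(x,y)\tilde{\rho}(x)\tilde{\rho}(y)$ for a cocycle $c_\rho$ of $H/H_0$. Its class $\mathbf{c}_\rho$, which is independent of $\tilde{\rho}$, is the \textit{obstruction} to extending $\rho$ to $H$.
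\end{definition}

\subsection{Knapp-Stein $R$-groups}
This subsection applies equally to $G$ and to $G^\sharp$. Let $\sigma \in \Pi_{2,\temp}(M)$, with unramified twists $\sigma_\lambda$ for $\lambda \in \mathfrak{a}^*_{M,\C}$, and let $Q = MU_Q$ be a second parabolic subgroup. The operator $J_{Q|P}(\sigma_\lambda): I^G_P(\sigma_\lambda) \to I^G_Q(\sigma_\lambda)$ is defined by
\begin{equation}\label{eqn:J}
  (J_{Q|P}(\sigma_\lambda)\varphi)(x) = \int_{(U \cap U_Q)(F) \backslash U_Q(F)} \varphi(ux)\,\mathrm{d}u
\end{equation}
when the real part of $\lambda$ lies far inside a cone, and by meromorphic continuation in general \cite[IV.1]{Wa03}. Fix any family of normalizing factors as in \cite[Theorem 2.1]{Ar89a}. The normalized operator $R_{Q|P}(\sigma_\lambda)$ is a meromorphic scalar multiple of $J_{Q|P}(\sigma_\lambda)$, and it is holomorphic and invertible at $\lambda=0$. Put
$$ r_P(\tilde{w},\sigma) := \ell(\tilde{w}) \circ R_{w^{-1}Pw|P}(\sigma) \in \Isom_G(I^G_P(\sigma), I^G_P(\tilde{w}\sigma)), $$
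where $(\ell(\tilde{w})\varphi)(x) := \varphi(\tilde{w}^{-1}x)$.

Let $W_\sigma$ be the stabilizer in $W(M)$ of the class of $\sigma$. The \textit{Knapp-Stein operators} attached to $w \in W_\sigma$ are
$$ I^G_P(\theta) \circ r_P(\tilde{w},\sigma), \qquad \theta \in \Isom_M(\tilde{w}\sigma,\sigma). $$
Up to scalars they depend only on $w$, and they define a projective representation of $W_\sigma$ \cite[\S 2]{Ar93}. Let $W^0_\sigma$ be the subgroup that acts by scalars. The $R$-group is $R_\sigma := W_\sigma/W^0_\sigma$, and $\mathbf{c}_\sigma$ is the class of the resulting projective representation of $R_\sigma$. The group of all Knapp-Stein operators is a central extension $\tilde{R}_\sigma$ of $R_\sigma$ by $\C^\times$.

\section{Restriction}\label{sec:res}
\subsection{Restriction of representations}\label{sec:res-rep}
The content of this subsection is well known; cf.\ \cite[\S 2]{Ta92} and \cite[Chapter 2]{HS12}.

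\begin{lemma}\label{prop:grading}
  Let $\sigma,\sigma' \in \Pi(M)$.
  \begin{enumerate}
    \item The restriction $\sigma|_{M^\sharp}$ is semisimple of finite length.
    \item If the central characters agree on $Z_G(F)$, then $\Hom_{M^\sharp}(\sigma,\sigma') = \bigoplus_\eta \Hom_M(\eta\sigma,\sigma')$.
    \item If $\Hom_{M^\sharp}(\sigma,\sigma') \neq 0$, then $\sigma' \simeq \eta\sigma$ for some $\eta$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The first assertion is Clifford's theorem for the normal subgroup $Z_G(F)M^\sharp(F)$, which has finite index. For the second, let $m \in M(F)$ act on $\Hom_{M^\sharp}(\sigma,\sigma')$ by $f \mapsto \sigma'(m) f \sigma(m)^{-1}$. This action factors through $F^\times/F^{\times N}$, and its $\eta$-eigenspace is $\Hom_M(\eta\sigma,\sigma')$. In the third assertion, the quotient of the central characters of $\sigma'$ and $\sigma$ on $Z_G(F)=F^\times$ kills the $N$-th roots of unity, as these lie in $M^\sharp(F)$. It is therefore $z \mapsto \xi(z^N)$ for some $\xi$, and the second assertion applies to $\xi\sigma$ and $\sigma'$.
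\end{proof}

By Schur's lemma, $\End_{M^\sharp}(\sigma)$ is thus the direct sum of the lines $\Hom_M(\eta\sigma,\sigma)$, where $\eta$ runs over the finite group
$$ X^M(\sigma) := \{\eta : \eta\sigma \simeq \sigma\}. $$
A nonzero element of such a line is called \textit{homogeneous of degree $\eta$}. Homogeneous elements are invertible and degrees multiply, so these elements form a central extension
$$ 1 \to \C^\times \to S^M(\sigma) \to X^M(\sigma) \to 1 . $$
A module over $\End_{M^\sharp}(\sigma)$ is the same as a \textit{genuine} representation of $S^M(\sigma)$, that is, one in which each $z \in \C^\times$ acts by $z$.

Let $\Pi_\sigma$ be the set of classes of irreducible constituents of $\sigma|_{M^\sharp}$. If $\tau$ is a finite direct sum of members of $\Pi_\sigma$, we say that $\tau$ \textit{corresponds to} the module $\Hom_{M^\sharp}(\tau,\sigma)$. This correspondence is additive. By semisimplicity, it is a bijection from $\Pi_\sigma$ to the classes of irreducible genuine representations of $S^M(\sigma)$, and $\sigma \simeq \bigoplus_{\tau \in \Pi_\sigma} \Hom_{M^\sharp}(\tau,\sigma) \boxtimes \tau$.

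\subsection{Relation to parabolic induction}\label{sec:ind}
Let $\tau \in \Pi(M)$. Since $G(F)=P(F)G^\sharp(F)$ and the modulus character $\delta_P$ restricts to $\delta_{P^\sharp}$, restriction of functions identifies $I^G_P(\tau)|_{G^\sharp}$ with $I^\sharp(\tau|_{M^\sharp})$. \textit{From now on, all induced representations are realized on functions on $G^\sharp(F)$.}

\begin{lemma}\label{prop:degree}
  For $\tau,\tau' \in \Pi(M)$, the functor $I^\sharp$ maps $\Hom_M(\eta\tau,\tau')$ into $\Hom_G(\eta I^G_P(\tau), I^G_P(\tau'))$.
\end{lemma}
\begin{proof}
  Equivariance under $G^\sharp(F)$ is automatic. An element $m \in M(F)$ sends $\varphi \in I^G_P(\tau)$ to the function $x \mapsto \delta_P(m)^{1/2}\tau(m)\varphi(m^{-1}xm)$, which gives equivariance under $M(F)$.
\end{proof}

For the rest of \S\ref{sec:res}, fix $\sigma \in \Pi_\temp(M)$, acting on $V$, and put $\pi := I^G_P(\sigma)$. By Theorem \ref{prop:known}, \S\ref{sec:res-rep} applies to $\pi$ as well. We abbreviate
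\begin{align*}
  A &:= \End_{G^\sharp}(\pi), & S &:= S^G(\pi), & X &:= X^G(\pi), \\
  B &:= \End_{M^\sharp}(\sigma), & S_M &:= S^M(\sigma), & Y &:= X^M(\sigma).
\end{align*}
By Lemma \ref{prop:degree}, the algebra homomorphism $I^\sharp: B \to A$ sends homogeneous elements to homogeneous elements of the same degree. Hence it is injective, and we treat it as an inclusion. Then $Y \subset X$, the group $S_M$ is the preimage of $Y$ in $S$, and
\begin{equation}\label{eqn:A}
  A = \bigoplus_{s \in S/S_M} sB .
\end{equation}

Fix an irreducible subrepresentation $\sigma^\sharp$ of $\sigma|_{M^\sharp}$. Its space is $eV$ for some idempotent $e \in B$, so it corresponds to the simple $B$-module
$$ \rho := \Hom_{M^\sharp}(eV,V) = Be . $$

\begin{proposition}\label{prop:induction}
  The representation $I^\sharp(\sigma^\sharp)$ corresponds to $\Ind^S_{S_M}(\rho)$.
\end{proposition}
\begin{proof}
  The space of $I^\sharp(\sigma^\sharp)$ consists of the $eV$-valued functions, so it is the image of $e$ acting on $\pi$. Therefore $\Hom_{G^\sharp}(I^\sharp(\sigma^\sharp),\pi) = Ae = \bigoplus_{s \in S/S_M} sBe$, by \eqref{eqn:A}.
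\end{proof}

\subsection{The centralizer and its cocycle}\label{sec:cocycle}
Commutators in $S$ are scalars, so they define an alternating bicharacter $\langle \cdot,\cdot \rangle$ on $X$. The symbol $\perp$ denotes orthogonals in $X$. Put
$$ Z = Z^M(\sigma) := Y \cap Y^\perp, \qquad C := \text{the centralizer of $S_M$ in $S$}. $$
Thus $C$ is the preimage of $Y^\perp$, and it commutes with all of $B$. The center $C \cap S_M$ of $S_M$ is the preimage of $Z$. It acts on $\rho = Be$ by a character $\zeta$; in particular,
\begin{equation}\label{eqn:zeta}
  ze = \zeta(z)e, \qquad z \in C \cap S_M .
\end{equation}

\begin{lemma}\label{prop:stabilizer}
  For $s \in S$ of degree $\eta$, the following are equivalent:
  $$ \text{\textup{(a)} } \rho \circ \Ad(s) \simeq \rho; \qquad \text{\textup{(b)} } \eta \in Z^\perp; \qquad \text{\textup{(c)} } s \in S_M C . $$
\end{lemma}
\begin{proof}
  If $z \in C \cap S_M$ has degree $\omega$, then $\zeta(szs^{-1}) = \langle \eta,\omega \rangle \zeta(z)$. So (a) implies (b). Assume (b). Then $\langle \eta,\cdot \rangle$ is a character of $Y/Z$, a group on which the pairing is nondegenerate. It therefore agrees on $Y$ with $\langle \omega,\cdot \rangle$ for some $\omega \in Y$. This means that $\omega^{-1}\eta \in Y^\perp$, which gives (c). Finally, (c) implies that $\Ad(s)$ is an inner automorphism of $S_M$, whence (a).
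\end{proof}

\begin{corollary}\label{prop:irreducible}
  We have $\dim \End_{G^\sharp}(I^\sharp(\sigma^\sharp)) = [Z^\perp : Y]$. In particular, $I^\sharp(\sigma^\sharp)$ is irreducible if and only if $Z^\perp = Y$.
\end{corollary}
\begin{proof}
  By Proposition \ref{prop:induction}, the dimension equals $\dim \End_S(\Ind^S_{S_M}\rho)$. By Frobenius reciprocity, this is the number of cosets in $S/S_M$ that fix $\rho$. The last assertion follows because $I^\sharp(\sigma^\sharp) \subset \pi|_{G^\sharp}$ is semisimple.
\end{proof}

Since $C$ commutes with $e$, it acts on $I^\sharp(\sigma^\sharp)$. Lemma \ref{prop:stabilizer} gives
$$ C/(C \cap S_M) = S_M C/S_M = Z^\perp/Y . $$
Let $\mathbf{c}_\rho \in H^2(Z^\perp/Y,\C^\times)$ be the obstruction to extending $\rho$ to $S_M C$.

\begin{proposition}\label{prop:cocycle}
  An element $s \in C$ acts on $I^\sharp(\sigma^\sharp)$ by a scalar if and only if $s \in S_M$. The resulting projective representation $T$ of $Z^\perp/Y$ on $I^\sharp(\sigma^\sharp)$ has class $\mathbf{c}_\rho^{-1}$.
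\end{proposition}
\begin{proof}
  The element $s$ acts by a scalar exactly when $se \in \C e$. For $s \in C \cap S_M$ this holds by \eqref{eqn:zeta}. For $s \notin S_M$ it fails, since $0 \neq se \in sB$ and $sB \cap B = 0$ by \eqref{eqn:A}.

  Choose representatives $s_r \in C$ of the elements $r \in Z^\perp/Y$, with $s_1 = 1$, and write
  $$ s_r s_{r'} = z_{r,r'}\, s_{rr'}, \qquad z_{r,r'} \in C \cap S_M . $$
  As the $s_r$ commute with $S_M$, we may take $\tilde{\rho}(b s_r) := \rho(b)$, for $b \in S_M$, in Definition \ref{def:obstruction}. This yields $c_\rho(r,r') = \zeta(z_{r,r'})$. If $T_r$ denotes the action of $s_r$ on $I^\sharp(\sigma^\sharp)$, then \eqref{eqn:zeta} yields $T_{rr'} = \zeta(z_{r,r'})^{-1} T_r T_{r'}$.
\end{proof}

\subsection{Relation to $R$-groups}\label{sec:rel-R}
Assume now that $\sigma \in \Pi_{2,\temp}(M)$, so that $\sigma^\sharp \in \Pi_{2,\temp}(M^\sharp)$. No relation is assumed between the normalizing factors for $G$ and those for $G^\sharp$. Note that $\End_{M^\sharp}(\tilde{w}\sigma) = B$ as algebras of operators on $V$.

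\begin{lemma}\label{prop:natural}
  For $w \in W(M)$, the operator $r_P(\tilde{w},\sigma)$ commutes with $\varphi \mapsto b \circ \varphi$ for every $b \in B$. Its restriction to $I^\sharp(\sigma^\sharp)$ is a nonzero multiple of $r_{P^\sharp}(\tilde{w},\sigma^\sharp)$.
\end{lemma}
\begin{proof}
  Put $Q := w^{-1}Pw$. Both $\tilde{w}$ and $U_Q$ lie in $G^\sharp$, so $\ell(\tilde{w})$ and the integral \eqref{eqn:J} are given by the same formulas on functions on $G^\sharp(F)$. They commute with $b$, and on $eV$-valued functions they give the corresponding operators for $\sigma^\sharp$. These facts persist under meromorphic continuation. Indeed, let $K$ be the standard maximal compact subgroup of $G(F)$. Then $K = (K \cap M(F))K^\sharp$, so restriction from $K$ to $K^\sharp$ identifies the compact models independently of $\lambda$.

  The first assertion follows. It also follows that $R_{Q|P}(\sigma_\lambda)$ restricts to $f(\lambda) R_{Q^\sharp|P^\sharp}(\sigma^\sharp_\lambda)$, for a meromorphic scalar function $f$. Both normalized operators are holomorphic and injective at $\lambda=0$, so $f$ is holomorphic and nonzero there.
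\end{proof}

Put $\bar{W}_\sigma := \{ w \in W(M) : w\sigma \simeq \eta\sigma \text{ for some } \eta \}$. Given $w \in \bar{W}_\sigma$, choose $\eta$ and $\theta \in \Isom_M(\tilde{w}\sigma,\eta\sigma)$, and set
\begin{equation}\label{eqn:s}
  s := I^\sharp(\theta) \circ r_P(\tilde{w},\sigma).
\end{equation}
By Lemma \ref{prop:degree}, $s$ is an isomorphism from $\pi$ to $\eta\pi$. In other words, $\eta \in X$ and $s \in S$ has degree $\eta^{-1}$. By Lemma \ref{prop:natural},
\begin{equation}\label{eqn:conj}
  s b s^{-1} = \theta b \theta^{-1}, \qquad b \in B .
\end{equation}
Since $w$ determines $\eta$ modulo $Y$, and $W(M)$ fixes every $\eta$, we obtain a homomorphism
$$ \Gamma: \bar{W}_\sigma \to X/Y, \quad w \mapsto \eta Y, \qquad \text{with kernel } W_\sigma . $$

\begin{proposition}\label{prop:KS}
  We have $W_{\sigma^\sharp} = \Gamma^{-1}(Z^\perp/Y)$. For $w \in W_{\sigma^\sharp}$, the Knapp-Stein operators on $I^\sharp(\sigma^\sharp)$ attached to $w$ are the nonzero multiples of $T_{\Gamma(w)^{-1}}$. Consequently $W^0_{\sigma^\sharp} = W_\sigma$.
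\end{proposition}
\begin{proof}
  If $w \in W_{\sigma^\sharp}$, then $\sigma$ and $\tilde{w}\sigma$ share a constituent on $M^\sharp(F)$, so $w \in \bar{W}_\sigma$ by Lemma \ref{prop:grading}. Now let $w \in \bar{W}_\sigma$, with $\eta$, $\theta$ and $s$ as above. The map $f \mapsto \theta f$ is a linear bijection
  $$ \Hom_{M^\sharp}(\sigma^\sharp,\sigma) = \Hom_{M^\sharp}(\tilde{w}\sigma^\sharp,\tilde{w}\sigma) \longrightarrow \Hom_{M^\sharp}(\tilde{w}\sigma^\sharp,\sigma), $$
  and $b\theta f = \theta(s^{-1}bs)f$ by \eqref{eqn:conj}. Thus $\tilde{w}\sigma^\sharp$ corresponds to $\rho \circ \Ad(s^{-1})$. By Lemma \ref{prop:stabilizer}, $w \in W_{\sigma^\sharp}$ if and only if $\eta \in Z^\perp$.

  Suppose that this is the case. By the same lemma, there is $b \in S_M$, say of degree $\omega$, with $bs \in C$. Replacing $(\eta,\theta)$ by $(\omega^{-1}\eta, b\theta)$ replaces $s$ by $bs$, so we may assume that $s \in C$. By \eqref{eqn:conj}, $\theta$ then commutes with $e$. Hence $\theta$ preserves $eV$ and restricts to an isomorphism $\tilde{w}\sigma^\sharp \to \sigma^\sharp$. By Lemma \ref{prop:natural}, the restriction of \eqref{eqn:s} to $I^\sharp(\sigma^\sharp)$ is a Knapp-Stein operator attached to $w$. Since $s \in C$ has degree $\eta^{-1}$, this restriction is a multiple of $T_{\Gamma(w)^{-1}}$. By Proposition \ref{prop:cocycle}, it is scalar exactly when $\Gamma(w)=1$.
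\end{proof}

\section{L-packets}\label{sec:packets}
\subsection{Local Langlands correspondences}
The dual groups are $\hat{M} = \prod_i \GL(N_i,\C) \subset \hat{G} = \GL(N,\C)$ and $\widehat{M^\sharp} = \hat{M}/\C^\times \subset \widehat{G^\sharp} = \PGL(N,\C)$, with trivial Galois action. We write $\Phi_\bdd$ for the set of classes of relevant bounded L-parameters, and $\Phi_{2,\bdd}$ for those that factor through no proper Levi subgroup. An element of $\Phi_\bdd(M)$ is thus a tuple $\phi_M = (\phi_i)$ of bounded representations of $\WD_F$, with $\dim\phi_i = N_i$, whose irreducible summands all have dimension divisible by $d$.

\begin{theorem}[{\cite[Chapter 11]{HS12}; see also \cite[\S 2]{ABPS16}}]\label{prop:LLC}
  For all $m$ there are canonical bijections $\Pi_\temp(\GL_D(m)) \leftrightarrow \Phi_\bdd(\GL_D(m))$. They commute with unitary twists and match square-integrable representations with irreducible parameters. If $\sigma_i \leftrightarrow \phi_i$, then $I^G_P(\boxtimes_i \sigma_i) \leftrightarrow \bigoplus_i \phi_i$.
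\end{theorem}

Fix $\phi^\sharp_M \in \Phi_\bdd(M^\sharp)$, and let $\phi^\sharp \in \Phi_\bdd(G^\sharp)$ be its composition with $\widehat{M^\sharp} \subset \widehat{G^\sharp}$. By \cite[Th\'eor\`eme 8.1]{Lab85}, $\phi^\sharp_M$ lifts to a parameter $\phi_M = (\phi_i)$ with values in $\hat{M}$. The lift is unique up to a twist. We choose it so that $\phi := \bigoplus_i \phi_i$ has unitary determinant, which makes it bounded. Let $\sigma_i \leftrightarrow \phi_i$, put $\sigma := \boxtimes_i \sigma_i$, and adopt the notation of \S\ref{sec:res}. Then $\pi \leftrightarrow \phi$, and the L-packets are by definition
$$ \Pi_{\phi^\sharp_M} := \Pi_\sigma, \qquad \Pi_{\phi^\sharp} := \Pi_\pi . $$
We have $\phi^\sharp_M \in \Phi_{2,\bdd}(M^\sharp)$ if and only if every $\phi_i$ is irreducible, that is, $\sigma \in \Pi_{2,\temp}(M)$.

\subsection{Identification of $S$-groups}
The preimage in $\hat{M}$ of the centralizer of $\phi^\sharp_M$ is
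$$ \Sigma_M := \{ g \in \hat{M} : g\phi_M g^{-1} = \eta_g \phi_M \text{ for some character } \eta_g \}. $$
Taking determinants shows that $\eta_g^N=1$. By Theorem \ref{prop:LLC}, the homomorphism $g \mapsto \eta_g$ has image $Y$. Its kernel is a product of general linear groups, so it is the identity component $\Sigma_M^0$. Put $\hat{M}_\SC := \prod_i \SL(N_i,\C)$. The component groups of \cite{Ar06} are
$$ \mathscr{S}_{\phi^\sharp_M} := \pi_0(\Sigma_M/Z_{\hat{M}}) = Y, \qquad \tS_{\phi^\sharp_M} := \pi_0(\Sigma_M \cap \hat{M}_\SC). $$
They fit into a central extension
$$ 1 \to \tilde{Z}_{\phi^\sharp_M} \to \tS_{\phi^\sharp_M} \to Y \to 1, $$
where $\tilde{Z}_{\phi^\sharp_M}$ is the image of $Z_{\hat{M}_\SC} = \prod_i \mu_{N_i}$. The Kottwitz character of the inner form $M$ is
$$ \chi_M(z) = \prod_i z_i^{h n_i}, \qquad z = (z_i) \in Z_{\hat{M}_\SC}. $$
Here $h/d$ is the Hasse invariant of $D$, up to a sign convention; the value of the integer $h$ will not matter. The case $M=G$ defines $\Sigma_G$, $\mathscr{S}_{\phi^\sharp}=X$, $\tS_{\phi^\sharp}$, $\tilde{Z}_{\phi^\sharp}$ and $\chi_G$.

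\begin{definition}
  A \textit{parametrization} of $\Pi_{\phi^\sharp_M}$ is a homomorphism $\Lambda_M: \tS_{\phi^\sharp_M} \to S_M$ that induces the identity on $Y$ and sends the class of each $z \in Z_{\hat{M}_\SC}$ to $\chi_M(z) \in \C^\times$.
\end{definition}

Two parametrizations differ by a character of $Y$. A parametrization identifies $S_M$ with the pushout of $\tS_{\phi^\sharp_M}$ along $\chi_M$. Pullback therefore identifies the genuine representations of $S_M$ with the representations of $\tS_{\phi^\sharp_M}$ on which $Z_{\hat{M}_\SC}$ acts by $\chi_M$. Write $\Pi(\tS_{\phi^\sharp_M},\chi_M)$ for the set of irreducible ones. By \S\ref{sec:res-rep}, it is in bijection with $\Pi_{\phi^\sharp_M}$.

\begin{theorem}[Hiraga and Saito {\cite[Lemma 12.5]{HS12}}]\label{prop:HS}
  The packet $\Pi_{\phi^\sharp}$ of $G^\sharp$ has a parametrization $\Lambda: \tS_{\phi^\sharp} \to S$.
\end{theorem}

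The inclusion $\hat{M}_\SC \subset \hat{G}_\SC$ induces a homomorphism $j: \tS_{\phi^\sharp_M} \to \tS_{\phi^\sharp}$ lying over the inclusion $Y \subset X$.

\begin{lemma}\label{prop:Levi}
  The image of $j$ is the preimage of $Y$ in $\tS_{\phi^\sharp}$. If $\Lambda$ is a parametrization of $\Pi_{\phi^\sharp}$, then $\Lambda \circ j$ is a parametrization of $\Pi_{\phi^\sharp_M}$. Every parametrization of $\Pi_{\phi^\sharp_M}$ has this form.
\end{lemma}
\begin{proof}
  Consider the group
  $$ E := Z_{\hat{M}} \cap \SL(N,\C) = \Big\{ z \in (\C^\times)^k : \prod_i z_i^{N_i} = 1 \Big\} \subset \Sigma_G \cap \hat{G}_\SC . $$
  With $\nu := \gcd(N_1,\ldots,N_k)$, the map $z \mapsto \prod_i z_i^{N_i/\nu}$ identifies $\pi_0(E)$ with $\mu_\nu$. The subgroups $Z_{\hat{G}_\SC} = \mu_N$ and $Z_{\hat{M}_\SC}$ of $E$ both map onto $\mu_\nu$. Hence they have the same image in $\tS_{\phi^\sharp}$, which proves the first assertion.

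  The character $\chi(z) := \prod_i z_i^{hn_i}$ of $E$ extends both $\chi_G$ and $\chi_M$. It factors through $\pi_0(E)$ because $\chi^d=1$. The composite $\pi_0(E) \to \tS_{\phi^\sharp} \to S$ agrees with $\chi$ on the image of $Z_{\hat{G}_\SC}$, which is all of $\pi_0(E)$. So $\Lambda \circ j$ equals $\chi_M$ on $Z_{\hat{M}_\SC}$, and it is a parametrization. The last assertion holds because every character of $Y$ extends to $X$.
\end{proof}

\begin{remark}\label{rem:j}
  The map $j$ need not be injective, since $\tilde{Z}_{\phi^\sharp}$ is cyclic and $\tilde{Z}_{\phi^\sharp_M}$ need not be. By the lemma, however, every member of $\Pi(\tS_{\phi^\sharp_M},\chi_M)$ factors through the image of $j$. Induction and extension from $\tS_{\phi^\sharp_M}$ are understood to start from this image. This agrees with \cite{CL14}, where both operations are carried out through the inclusion $S_M \subset S$.
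\end{remark}

\section{The dual $R$-groups}\label{sec:dual}
\subsection{Identification of Weyl groups}
In this subsection $\phi^\sharp_M \in \Phi_{2,\bdd}(M^\sharp)$. We recall the definitions of \cite[\S 7]{Ar89b}. The groups $W_{\phi^\sharp}$ and $W^0_{\phi^\sharp}$ are the Weyl groups (normalizer modulo centralizer) of the torus $Z_{\widehat{M^\sharp}}$ in $\Sigma_G/\C^\times$ and in $\Sigma_G^0/\C^\times$. The centralizer of this torus in $\PGL(N,\C)$ is $\widehat{M^\sharp}$. So these groups consist of the elements of $N_{\hat{G}}(\hat{M})/\hat{M} = W(M)$ that have a representative in $\Sigma_G$ and in $\Sigma_G^0$, respectively. For $\sigma^\sharp \in \Pi_{\phi^\sharp_M}$, one sets
$$ R_{\phi^\sharp} := W_{\phi^\sharp}/W^0_{\phi^\sharp}, \qquad R_{\phi^\sharp,\sigma^\sharp} := (W_{\phi^\sharp} \cap W_{\sigma^\sharp})/(W^0_{\phi^\sharp} \cap W_{\sigma^\sharp}) \subset R_{\phi^\sharp}. $$
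The canonical surjection $\mathscr{S}_{\phi^\sharp} \to R_{\phi^\sharp}$ sends the component of $g \in \Sigma_G \cap N_{\hat{G}}(\hat{M})$ to the class of the Weyl element that $g$ represents.

\begin{proposition}\label{prop:dual}
  We have $W_{\phi^\sharp} = \bar{W}_\sigma$ and $W^0_{\phi^\sharp} = W_\sigma$. The map $\Gamma$ is surjective, so it induces an isomorphism $R_{\phi^\sharp} \simeq X/Y$. Under this isomorphism, $\mathscr{S}_{\phi^\sharp} \to R_{\phi^\sharp}$ becomes the projection $X \to X/Y$.
\end{proposition}
\begin{proof}
  A representative of $w \in W(M)$ in $\hat{G}$ is a collection of linear isomorphisms from block $w^{-1}(i)$ to block $i$. So $w$ has a representative $g \in \Sigma_G$ with $\eta_g = \eta$ if and only if
  \begin{equation}\label{eqn:perm}
    \phi_{w^{-1}(i)} \simeq \eta\phi_i \quad \text{for all } i .
  \end{equation}
  By Theorem \ref{prop:LLC}, this is equivalent to $w\sigma \simeq \eta\sigma$. Since $\Sigma_G^0$ is defined by $\eta_g=1$, everything follows except the surjectivity of $\Gamma$. If $\eta \in X$, then $\bigoplus_i \eta\phi_i \simeq \bigoplus_i \phi_i$. The $\phi_i$ are irreducible, so \eqref{eqn:perm} holds for some permutation $w$. This permutation preserves dimensions, hence lies in $W(M)$, and $\Gamma(w) = \eta Y$.
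\end{proof}

\subsection{The main theorem}
\begin{theorem}[Chao and Li]\label{prop:main}
  Let $\phi^\sharp_M \in \Phi_\bdd(M^\sharp)$, with image $\phi^\sharp \in \Phi_\bdd(G^\sharp)$. Parametrize $\Pi_{\phi^\sharp}$ by any $\Lambda$ and $\Pi_{\phi^\sharp_M}$ by $\Lambda \circ j$. Let $\rho \in \Pi(\tS_{\phi^\sharp_M},\chi_M)$ correspond to $\sigma^\sharp \in \Pi_{\phi^\sharp_M}$. Let $\sigma \in \Pi_\temp(M)$ be any representation whose restriction contains $\sigma^\sharp$, and put $\pi := I^G_P(\sigma)$.
  \begin{enumerate}
    \item The representation $I^{G^\sharp}_{P^\sharp}(\sigma^\sharp)$ corresponds to $\Ind^{\tS_{\phi^\sharp}}_{\tS_{\phi^\sharp_M}}(\rho)$.
    \item It is irreducible if and only if $Z^M(\sigma)^\perp = X^M(\sigma)$.
    \item If $\phi^\sharp_M \in \Phi_{2,\bdd}(M^\sharp)$, then $\Gamma$ induces isomorphisms
    $$ R_{\phi^\sharp} \simeq X^G(\pi)/X^M(\sigma), \qquad R_{\phi^\sharp,\sigma^\sharp} = R_{\sigma^\sharp} \simeq Z^M(\sigma)^\perp/X^M(\sigma). $$
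    \item Under the same hypothesis, $\mathbf{c}_{\sigma^\sharp} = \mathbf{c}_\rho^{-1}$, where $\mathbf{c}_\rho$ is the obstruction to extending $\rho$ to the preimage of $R_{\phi^\sharp,\sigma^\sharp}$ in $\tS_{\phi^\sharp}$.
  \end{enumerate}
  When $G^\sharp$ is quasisplit, one has $Z^M(\sigma)^\perp = X^G(\pi)$, and in the situation of the third assertion the extension $\tilde{R}_{\sigma^\sharp} \to R_{\sigma^\sharp}$ splits.
\end{theorem}
\begin{proof}
  By Lemma \ref{prop:grading}, any two choices of $\sigma$ differ by a twist. Twisting changes neither the graded algebras $B \subset A$ nor the map $\Gamma$. We may thus take $\sigma$ as in \S\ref{sec:packets}. Then $\rho$ is the pullback along $\Lambda \circ j$ of the module $Be$ of \S\ref{sec:ind}.

  By Lemma \ref{prop:Levi}, $\Lambda$ induces an isomorphism $\tS_{\phi^\sharp}/j(\tS_{\phi^\sharp_M}) \simeq S/S_M$. Pullback along $\Lambda$ therefore commutes with induction from these subgroups, and it preserves obstruction classes. So the first assertion is Proposition \ref{prop:induction}. The second is Corollary \ref{prop:irreducible}.

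  Let $\phi^\sharp_M \in \Phi_{2,\bdd}(M^\sharp)$. Propositions \ref{prop:KS} and \ref{prop:dual} give
  $$ W^0_{\phi^\sharp} = W_\sigma = W^0_{\sigma^\sharp} \;\subset\; W_{\sigma^\sharp} = \Gamma^{-1}(Z^\perp/Y) \;\subset\; \bar{W}_\sigma = W_{\phi^\sharp}, $$
  with $\Gamma$ surjective. This proves the third assertion. By Proposition \ref{prop:dual}, the preimage of $R_{\phi^\sharp,\sigma^\sharp}$ in $\tS_{\phi^\sharp}$ is that of $Z^\perp$, namely $\Lambda^{-1}(S_M C)$. Hence $\mathbf{c}_\rho$ is the class so denoted in \S\ref{sec:cocycle}. By Proposition \ref{prop:KS}, $\mathbf{c}_{\sigma^\sharp}$ is the class of $r \mapsto T_{r^{-1}}$. This class is $\mathbf{c}_\rho^{-1}$, by Lemma \ref{prop:comm} and Proposition \ref{prop:cocycle}.

  If $G^\sharp$ is quasisplit, then $d=1$ and $\chi_G=1$. So $\Lambda$ factors through the abelian group $X$. The group $S$ is generated by $\C^\times$ and the image of $\Lambda$, hence is abelian. Therefore $Z^\perp = X$ and the $T_r$ commute, and Lemma \ref{prop:comm} gives the splitting.
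\end{proof}

The proof also describes the extended $R$-group without reference to an obstruction class.

\begin{corollary}
  Let $\sigma \in \Pi_{2,\temp}(M)$ and $\sigma^\sharp \in \Pi_\sigma$. In the notation of \S\ref{sec:cocycle},
  $$ \tilde{R}_{\sigma^\sharp} \simeq C/\ker\zeta, \qquad R_{\sigma^\sharp} \simeq Y^\perp/(Y \cap Y^\perp). $$
  The extension $\tilde{R}_{\sigma^\sharp} \to R_{\sigma^\sharp}$ splits if and only if $\langle\cdot,\cdot\rangle$ is trivial on $Y^\perp$. One has $R_{\sigma^\sharp} = R_{\phi^\sharp}$ if and only if $Y \cap Y^\perp \subset X^\perp$.
\end{corollary}
\begin{proof}
  By Proposition \ref{prop:KS} and the surjectivity of $\Gamma$, the Knapp-Stein operators are exactly the restrictions of the elements of $C$ to $I^\sharp(\sigma^\sharp)$. The kernel of this restriction is $\ker\zeta$, by Proposition \ref{prop:cocycle} and \eqref{eqn:zeta}. The rest follows from Lemma \ref{prop:comm} and Theorem \ref{prop:main}.
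\end{proof}

Each of the two conditions can fail, as shown by \cite[Examples 6.3.3 and 6.3.4]{CL14}.

\begin{remark}
  The elements $s_r e$, for $r \in Z^\perp/Y$, lie in distinct summands of \eqref{eqn:A}, so they are linearly independent. By Corollary \ref{prop:irreducible}, they form a basis of $\End_{G^\sharp}(I^\sharp(\sigma^\sharp)) = eAe$. For $G^\sharp$, the basis theorem of Harish-Chandra and Silberger is thus a consequence of the argument.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem{Ar89a} J.~Arthur. Intertwining operators and residues I. Weighted characters. \textit{J. Funct. Anal.} 84 (1989), 19--84.
\bibitem{Ar89b} J.~Arthur. Unipotent automorphic representations: conjectures. \textit{Ast\'erisque} 171--172 (1989), 13--71.
\bibitem{Ar93} J.~Arthur. On elliptic tempered characters. \textit{Acta Math.} 171 (1993), 73--138.
\bibitem{Ar06} J.~Arthur. A note on $L$-packets. \textit{Pure Appl. Math. Q.} 2 (2006), 199--217.
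\bibitem{AKMS26} H.~Atobe, T.~Kaletha, A.~M\'inguez and S.~W. Shin. The local intertwining relation for inner forms of $\GL_N$. arXiv:2611.31683.
\bibitem{ABPS16} A.-M. Aubert, P.~Baum, R.~Plymen and M.~Solleveld. The local Langlands correspondence for inner forms of $\SL_n$. \textit{Res. Math. Sci.} 3 (2016). arXiv:1305.2638.
\bibitem{ABPS17} A.-M. Aubert, P.~Baum, R.~Plymen and M.~Solleveld. Hecke algebras for inner forms of $p$-adic special linear groups. \textit{J. Inst. Math. Jussieu} 16 (2017), 351--419. arXiv:1406.6861.
\bibitem{AMS18} A.-M. Aubert, A.~Moussaoui and M.~Solleveld. Generalizations of the Springer correspondence and cuspidal Langlands parameters. \textit{Manuscripta Math.} 157 (2018), 121--192. arXiv:1511.05335.
\bibitem{CL14} K.~F. Chao and W.-W. Li. Dual $R$-groups of the inner forms of $\SL(N)$. \textit{Pacific J. Math.} 267 (2014), 35--90. arXiv:1211.3039.
\bibitem{CG15} K.~Choiy and D.~Goldberg. Transfer of $R$-groups between $p$-adic inner forms of $\SL_n$. \textit{Manuscripta Math.} 146 (2015), 125--152. arXiv:1211.5054.
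\bibitem{Da70} E.~C. Dade. Compounding Clifford's theory. \textit{Ann. of Math.} 91 (1970), 236--290.
\bibitem{DKV84} P.~Deligne, D.~Kazhdan and M.-F. Vign\'eras. Repr\'esentations des alg\`ebres centrales simples $p$-adiques. In \textit{Repr\'esentations des groupes r\'eductifs sur un corps local}, 33--117. Hermann, Paris, 1984.
\bibitem{GK82} S.~S. Gelbart and A.~W. Knapp. $L$-indistinguishability and $R$ groups for the special linear group. \textit{Adv. Math.} 43 (1982), 101--121.
\bibitem{Go94} D.~Goldberg. $R$-groups and elliptic representations for $\SL_n$. \textit{Pacific J. Math.} 165 (1994), 77--92.
\bibitem{Go06} D.~Goldberg. Reducibility for $\mathrm{SU}_n$ and generic elliptic representations. \textit{Canad. J. Math.} 58 (2006), 344--361.
\bibitem{HSX26} D.~Helm, M.~Solleveld and Y.~Xu. A generic categorical local Langlands correspondence for quasi-split reductive groups. arXiv:2606.10149.
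\bibitem{HS12} K.~Hiraga and H.~Saito. On $L$-packets for inner forms of $\SL_n$. \textit{Mem. Amer. Math. Soc.} 215 (2012), no.~1013.
\bibitem{Lab85} J.-P. Labesse. Cohomologie, $L$-groupes et fonctorialit\'e. \textit{Compositio Math.} 55 (1985), 163--184.
\bibitem{Si78} A.~J. Silberger. The Knapp-Stein dimension theorem for $p$-adic groups. \textit{Proc. Amer. Math. Soc.} 68 (1978), 243--246.
\bibitem{Ta92} M.~Tadi\'c. Notes on representations of non-archimedean $\SL(n)$. \textit{Pacific J. Math.} 152 (1992), 375--396.
\bibitem{Wa03} J.-L. Waldspurger. La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra). \textit{J. Inst. Math. Jussieu} 2 (2003), 235--333.
\end{thebibliography}

\end{document}
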